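\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\id}{\mathcal{I}}
\newcommand{\pp}{\partial}
\newcommand{\ind}{\operatorname{ind}}

\title{\bf A parity argument for the slice-monogenic functional calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functional calculus of Colombo, Sabadini and Struppa for noncommuting
operators is given by a contour integral in a complex plane $\rr+I\rr$. It rests
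on the theorem that this integral depends neither on the contour nor on the
imaginary unit $I$. We give a short proof: as a function of $I$ the integral is
both even and affine, hence constant. Only classical results on one complex
variable are used. We also derive the properties of the calculus and its
extension to unbounded operators.
\end{abstract}

\section{Introduction}

In \cite{CSS}, Colombo, Sabadini and Struppa proposed an alternative to the
monogenic functional calculus \cite{Jef} for operators $T_0,\dots,T_n$ that need
not commute. They form the Clifford operator $T=T_0+\sum_j e_jT_j$ and, for a
slice monogenic function $f$, they set
\begin{equation}\label{intro}
f(T)=\frac1{2\pi}\int_{\pp(U\cap L_I)}S^{-1}(s,T)\,ds_I\,f(s).
\end{equation}
Here $S^{-1}(s,T)$ is the $S$-resolvent, $U$ is a neighborhood of the
$S$-spectrum, and $L_I=\rr+I\rr$ for a unit vector $I\in\rr^n$. Their main result,
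Theorem 3.12 in the numbering of the arXiv version, says that (\ref{intro}) does
not depend on $U$ or on $I$. The difficulty lies in the independence of $I$.

The argument in \cite{CSS} covers the spectrum by balls and annuli and uses Taylor
and Laurent expansions. Later proofs rely on the Cauchy formula with slice
monogenic kernel \cite{CS2}. The form that is now standard can be found in
\cite{G1,CGKS} and, for other kernels, in \cite{CDP}. One takes two nested axially
symmetric domains and represents the $S$-resolvent by the operator-valued right
Cauchy formula on the exterior of the smaller one. One then exchanges the two
integrals, converts the right kernel into the left kernel, and recovers $f$ by the
left Cauchy formula on the larger domain. Another route is that of Vasilescu
\cite{Vas}. He constructs a second calculus on the complexified module and
identifies it with (\ref{intro}), using spectral projections of paravectors and a
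Cauchy transform between function spaces.

Our proof needs no slice Cauchy formula, no double integral, no symmetric contour
and no second calculus. It consists of two observations. The integral is
\emph{even} in $I$, because $L_I$ and $L_{-I}$ are the same plane. It is also
\emph{affine} in $I$, because the integrand is a product
$(a+bI)(\xi+I\eta)$ in which the two units are adjacent and $I^2=-1$. An even
affine function on a sphere is constant.

The two preparatory lemmas are known, and we prove them for completeness. Lemma
\ref{rep} is the representation formula of \cite{CS1}, written with the stem
functions of \cite{GP}. It also underlies the slice Cauchy formulas. Lemma
\ref{res}, which views the $S$-resolvent as an ordinary resolvent, adapts an idea
of Gantner \cite{G2} and of Benabdi and Barraa \cite{BB}. Those papers start from
the already constructed quaternionic calculus and relate it to the Riesz--Dunford
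calculus. The closest precedent for the parity argument is also in \cite{G2}, where
conjugation symmetry is used to rewrite (\ref{intro}) for intrinsic functions. Odd
terms cancel in a similar way in the flux formulas of \cite{Alt}. Our contribution
is the remark that parity proves the independence theorem itself, for every $f$.

Section 2 contains the one fact about slice monogenic functions that we need.
Section 3 proves the main result, Theorem \ref{main}, and then the properties of
the calculus. Section 4 deals with unbounded operators. No result of \cite{CSS} is
used.

\section{Slice monogenic functions and their representation}

Let $\rr_n$ be the real Clifford algebra with generators $e_1,\dots,e_n$ and
relations $e_ie_j+e_je_i=-2\delta_{ij}$. We identify $\rr^{n+1}$ with the span of
$1,e_1,\dots,e_n$, and write $\sph$ for the unit sphere in the span of
$e_1,\dots,e_n$. Each $I\in\sph$ satisfies $I^2=-1$, so that
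$$
z=u+iv\ \longmapsto\ z_I=u+Iv
$$
is an isomorphism of $\cc$ onto $L_I=\rr+I\rr$. For an open set
$\Omega\subseteq\rr^{n+1}$ and a function $f:\Omega\to\rr_n$, put
$\Omega_I=\{z\in\cc: z_I\in\Omega\}$ and $f_I(z)=f(z_I)$.

\begin{definition}
The function $f$ is \emph{s-monogenic} if, for every $I\in\sph$, the function $f_I$
is real differentiable on $\Omega_I$ and $\pp_vf_I=I\pp_uf_I$. It is a
\emph{slice function over} an open set $D\subseteq\bigcap_I\Omega_I$ if there are
$\alpha,\beta:D\to\rr_n$, independent of $I$, such that
\begin{equation}\label{slice}
f(z_I)=\alpha(z)+I\beta(z)\qquad(z\in D,\ I\in\sph).
\end{equation}
\end{definition}

\begin{lemma}\label{rep}
Let $f$ be s-monogenic on $\Omega$, and let $D$ be the union of the components of
$\bigcap_I\Omega_I$ that meet $\rr$. Then $f$ is a slice function over $D$. If
$\Omega$ contains the sphere $\{x\in\rr^{n+1}:|x-u|=|v|\}$, then $u+iv\in D$.
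\end{lemma}

\begin{proof}
The set $\bigcap_I\Omega_I$ is open because $\sph$ is compact. Fix $I$ and define
on this set
$$
\alpha=\tfrac12(f_I+f_{-I}),\qquad \beta=-\tfrac12I(f_I-f_{-I}),
$$
so that $f_I=\alpha+I\beta$. From $\pp_vf_{\pm I}=\pm I\pp_uf_{\pm I}$ we get
$\pp_v\alpha=-\pp_u\beta$ and $\pp_v\beta=\pp_u\alpha$. Thus $\alpha+i\beta$ is
holomorphic, with values in $\rr_n\otimes\cc$. On the real axis it equals $f$,
whatever $I$ is. By the identity theorem it does not depend on $I$ anywhere in $D$.

Under the last hypothesis, the circle with center $u$ through $u+iv$ lies in every
$\Omega_I$. It is connected and meets $\rr$, so it lies in $D$.
\end{proof}

\section{The functional calculus for bounded operators}

Let $V\neq\{0\}$ be a real Banach space and let $V_n=V\otimes\rr_n$. We write $\BB$
for the real Banach algebra of bounded right $\rr_n$-linear operators on $V_n$, with
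the operator norm and with identity $\id$. Clifford numbers are regarded as elements
of $\BB$, acting by left multiplication. In this section $T$ is any element of
$\BB$, for instance $T_0+\sum_je_jT_j$ with arbitrary bounded operators $T_j$ on
$V$.

\subsection{The $S$-resolvent as an ordinary resolvent}

\begin{definition}
Put $Q_s(T)=T^2-2\,\mathrm{Re}[s]\,T+|s|^2\id$. The \emph{$S$-spectrum}
$\sigma_S(T)$ is the set of $s\in\rr^{n+1}$ for which $Q_s(T)$ is not invertible.
On its complement $\rho_S(T)$, the \emph{$S$-resolvent} is
$S^{-1}(s,T)=Q_s(T)^{-1}(\bar s-T)$.
\end{definition}

For $s=z_I$ the operator $Q_s(T)$ depends only on $z$, and we call it $Q_z$. Hence
$K=K(T)=\{z\in\cc:z_I\in\sigma_S(T)\}$ is independent of $I$. For $z=u+iv\notin K$
we have
\begin{equation}\label{ab}
S^{-1}(z_I,T)=a(z)+b(z)I,\qquad a=Q_z^{-1}(u-T),\quad b=-vQ_z^{-1}.
\end{equation}

Fix $I\in\sph$. We make $\BB$ a complex Banach space by setting $z\cdot X=Xz_I$,
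with the equivalent norm $\max_{|z|=1}\|Xz_I\|$. The map $\Lambda X=TX$ is then
complex linear, and $\|\Lambda\|\le\|T\|$.

\begin{lemma}\label{res}
The set $K$ consists of the points of $\sigma(\Lambda)$ and their conjugates. For
$z\notin K$,
$$
(z-\Lambda)^{-1}X=a(z)X+b(z)XI,\qquad\text{so that}\qquad
S^{-1}(z_I,T)=(z-\Lambda)^{-1}\id .
$$
\end{lemma}

\begin{proof}
The product of the commuting maps $z-\Lambda$ and $\bar z-\Lambda$ is
$X\mapsto Q_zX$. This map is bijective exactly when $Q_z$ is invertible, and in that
case $(z-\Lambda)^{-1}X=Q_z^{-1}(uX-vXI-TX)$.
\end{proof}

The usual facts about the spectrum and resolvent of $\Lambda$ now give Theorems 3.2,
3.7 and 3.14 of \cite{CSS}.

\begin{corollary}\label{cor}
The set $\sigma_S(T)$ is compact, nonempty and contained in $\{|s|\le\|T\|\}$.
Moreover,
\begin{gather*}
S^{-1}(s,T)s-TS^{-1}(s,T)=\id\qquad(s\in\rho_S(T)),\\
S^{-1}(s,T)=\sum_{m\ge0}T^ms^{-1-m}\qquad(|s|>\|T\|).
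\end{gather*}
\end{corollary}

\begin{remark}
These bounds must be read with the operator norm. The norm
$(\sum_j\|T_j\|^2)^{1/2}$ of \cite{CSS} is equivalent to it, but can be too small.
For the Pauli matrices of \cite[Example 3.6]{CSS} it equals $\sqrt2$, while the
$S$-spectrum has points of modulus $2$.
\end{remark}

\subsection{The independence theorem and its consequences}

A \emph{cycle} is a finite sum of closed rectifiable curves in $\cc$. Let $C$ be a
compact subset of an open set $G\subseteq\cc$. A cycle in $G\setminus C$
\emph{surrounds $C$ in $G$} if its index is $1$ on $C$ and $0$ outside $G$. Such
cycles exist. By Cauchy's theorem, a function that is holomorphic on $G\setminus C$,
with values in a complex Banach space, has the same integral over all of them
\cite[VII.4]{Con}. We write $\gamma_I$ for the image in $L_I$ of a cycle $\gamma$,
and $ds_I=-ds\,I=dv-I\,du$.

\begin{definition}
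An s-monogenic function $f:\Omega\to\rr_n$ is \emph{admissible for $T$} if it is a
slice function over some open set $D\supseteq K$.
\end{definition}

In \cite{CSS} the set $\Omega$ is required to contain the \emph{circularization} of
$\sigma_S(T)$, which is the union of the spheres $\{|x-u|=|v|\}$ over $u+iv\in K$.
By Lemma \ref{rep}, every s-monogenic function on such a set is admissible. The
slice hyperholomorphic functions of the later literature satisfy (\ref{slice}) by
definition, so they are covered too.

\begin{theorem}\label{main}
Let $T\in\BB$. Let $f$ be s-monogenic on an open set $\Omega$ containing the
circularization of $\sigma_S(T)$ or, more generally, let $f$ be admissible for $T$.
Then the integral
\begin{equation}\label{int}
\frac1{2\pi}\int_{\gamma_I}S^{-1}(s,T)\,ds_I\,f(s)
\end{equation}
has the same value for all $I\in\sph$ and all cycles $\gamma$ surrounding $K$ in
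$\Omega_I$.
\end{theorem}

This contains the statement about (\ref{intro}). There it is understood that $U$ is
a bounded neighborhood of $\sigma_S(T)$ whose closure lies in the domain of $f$, and
that $\pp(U\cap L_I)$ is a positively oriented finite union of rectifiable Jordan
curves. Such a boundary is one of the contours $\gamma_I$. Neither $U$ nor $\Omega$
has to be axially symmetric.

\begin{proof}
\emph{Step 1: the cycle does not matter.} Fix $I$ and a basis $(c_j)$ of $\rr_n$ as
a left vector space over $L_I$. Then $f(z_I)=\sum_jg_j(z)_I\,c_j$ with holomorphic
functions $g_j:\Omega_I\to\cc$. By Lemma \ref{res}, the integral (\ref{int}) equals
\begin{equation}\label{RD}
\sum_j\Big(\frac1{2\pi i}\int_\gamma g_j(z)\,(z-\Lambda)^{-1}\id\,dz\Big)c_j .
\end{equation}
By Cauchy's theorem this does not depend on $\gamma$. Call it $J(I)$.

\emph{Step 2: $J$ is even.} The units $I$ and $-I$ give opposite orientations to the
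same plane. So a contour that is allowed for $I$ becomes, when reversed, a contour
that is allowed for $-I$. Since $ds_{-I}=-ds_I$, the two signs cancel, and
$J(-I)=J(I)$.

\emph{Step 3: $J$ is affine.} Choose one cycle $\gamma$ surrounding $K$ in $D$. It
is allowed for every $I$, because $D\subseteq\Omega_I$. By (\ref{slice}),
$$
ds_I\,f(s)=\xi+I\eta,\qquad\text{where}\quad
\xi=\alpha\,dv+\beta\,du,\quad \eta=\beta\,dv-\alpha\,du .
$$
Multiplying on the left by (\ref{ab}) gives
\begin{equation}\label{key}
J(I)=\frac1{2\pi}\int_\gamma(a\xi-b\eta)+\frac1{2\pi}\int_\gamma(aI\eta+bI\xi).
\end{equation}
The first term does not contain $I$. The second changes sign with $I$, so by Step 2
it is zero.
\end{proof}

\begin{definition}
For admissible $f$, we denote by $f(T)$ the common value of the integrals
(\ref{int}).
\end{definition}

\begin{remark}\label{counter}
The inclusion $\sigma_S(T)\subseteq\Omega$ alone would not suffice. Take $n\ge2$ and
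$T=e_1$, so that $\sigma_S(T)=\sph$. The function $f(x)=x_1^2/(x_1^2+\dots+x_n^2)$
is s-monogenic off the real axis, being constant on each $L_I\setminus\rr$. For this
function $J(I)=f(I)\id$, which depends on $I$.
\end{remark}

The remaining properties of the calculus, Theorems 3.13 and 3.17 of \cite{CSS}, are
inherited from the Riesz--Dunford calculus of $\Lambda$.

\begin{proposition}
Let $f$ and $h$ be admissible for $T$.
\begin{enumerate}
\item If $n=1$, then $f(T)$ is given by the Riesz--Dunford calculus of $T$.
\item The map $f\mapsto f(T)$ is right $\rr_n$-linear, and it sends $x^mc$ to $T^mc$
for $c\in\rr_n$.
\item Suppose that the functions $\alpha,\beta$ of $f$ are real valued, as they are
for a power series with real coefficients. Then $(fh)(T)=f(T)h(T)$.
\item Let $T^{(m)}\to T$ in $\BB$. Let $f_m\to f$ locally uniformly on $\Omega$,
where the $f_m$ are s-monogenic and are slice functions over the same set $D$ as
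$f$. Then $f_m(T^{(m)})\to f(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Here $\rr_1=\cc$ and $s$ commutes with $T$. Thus $S^{-1}(s,T)=(s-T)^{-1}$, and
$ds_I=ds/i$ for $I=e_1=i$.

2. Linearity is clear. Formula (\ref{RD}) reads
$f(T)=\sum_j\big(g_j(\Lambda)\id\big)c_j$, and $\Lambda^m\id=T^m$.

3. The function $F=\alpha+i\beta$ is holomorphic and scalar, and the forms
$\xi,\eta$ are real. For $X\in\BB$, Lemma \ref{res} gives
$$
F(\Lambda)X=\frac1{2\pi}\Big(\int_\gamma(a\xi-b\eta)\Big)X
+\frac1{2\pi}\Big(\int_\gamma(a\eta+b\xi)\Big)XI=f(T)X,
$$
because the second term in (\ref{key}) vanishes. The product $fh$ is admissible on a
small axially symmetric neighborhood of $\sigma_S(T)$. If $g_j$ are the coordinates
of $h$ as in Step 1, those of $fh$ are $Fg_j$. Hence
$$
(fh)(T)=\sum_j\big(F(\Lambda)g_j(\Lambda)\id\big)c_j=f(T)h(T).
$$

4. Fix $\gamma$ surrounding $K$ in $D$. By Lemma \ref{res} and the upper
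semicontinuity of the spectrum, $\gamma$ also surrounds $K(T^{(m)})$ in $D$ for
large $m$. The integrands in (\ref{int}) converge uniformly on $\gamma_I$.
\end{proof}

\section{The functional calculus for unbounded operators}

Now let $T:\mathcal D(T)\subseteq V_n\to V_n$ be a closed right linear operator. We
pass to a bounded operator by an inversion, as in \cite{CSS}.

\subsection{The $S$-resolvent under inversion}

\begin{definition}
A point $s$ belongs to $\rho_S(T)$ if $Q_s(T):\mathcal D(T^2)\to V_n$ is bijective
and the operator
$$
S^{-1}(s,T)=Q_s(T)^{-1}\bar s-TQ_s(T)^{-1}
$$
belongs to $\BB$. The complement of $\rho_S(T)$ is $\sigma_S(T)$, and $K(T)$ is
defined as before.
\end{definition}

Assume that $\rho_S(T)$ contains a real point $k$. Then $(T-k)^2$ is bijective, and
therefore so is $T-k$. Its inverse $A=A_k=-S^{-1}(k,T)$ belongs to $\BB$.

\begin{lemma}\label{inv}
Let $s\neq k$ and $p=(s-k)^{-1}$. Then $s\in\rho_S(T)$ if and only if
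$p\in\rho_S(A)$, and in that case
\begin{equation}\label{mob}
S^{-1}(s,T)=-AS^{-1}(p,A)\,p=p\,\id-S^{-1}(p,A)\,p^2 .
\end{equation}
\end{lemma}

\begin{proof}
The operator $A^2$ maps $V_n$ bijectively onto $\mathcal D(T^2)$, and expanding
$Q_s(T)$ in powers of $T-k$ gives $|p|^2Q_s(T)A^2=Q_p(A)$. Thus $Q_s(T)$ is
bijective exactly when $Q_p(A)$ is, and then $Q_s(T)^{-1}=|p|^2A^2Q_p(A)^{-1}$.
Since $|p|^2(\bar s-k)=p$, we obtain
$$
S^{-1}(s,T)=Q_s(T)^{-1}(\bar s-k)-(T-k)Q_s(T)^{-1}=-AQ_p(A)^{-1}(\bar p-A)\,p\in\BB .
$$
This is the first equality in (\ref{mob}). The second follows from the resolvent
equation in Corollary \ref{cor}.
\end{proof}

For $s$ near $k$, (\ref{mob}) and Corollary \ref{cor} give
$S^{-1}(s,T)=-\sum_{m\ge0}A^{m+1}(s-k)^m$, which also holds at $s=k$. Together with
Lemmas \ref{res} and \ref{inv}, this shows that $K(T)$ is closed and independent of
$I$, and that $z\mapsto S^{-1}(z_I,T)$ is holomorphic on its complement.

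\subsection{The integral formula}

Let $\Omega$ be an open set containing $\sigma_S(T)$ and the exterior of a ball. Let
$f$ be s-monogenic on $\Omega$, with a finite limit $f(\infty)$, and put
$$
\phi_k(p)=f(k+p^{-1}),\qquad\phi_k(0)=f(\infty).
$$
This function is s-monogenic. Indeed, on each plane we have composed $f$ with a real
M\"obius map, and the singularity at $0$ is removable.

The definition in \cite{CSS} is $f(T)=\phi_k(A_k)$. It presupposes that the bounded
calculus applies to $\phi_k$, which is not automatic (compare Remark \ref{counter}).
With this hypothesis made explicit, the next statement is Theorem 4.12 of
\cite{CSS}.

\begin{theorem}
Suppose that $\phi_k$ is admissible for $A_k$ for one $k\in\rho_S(T)\cap\rr$. Then
the same holds for every such $k$, and
\begin{equation}\label{unb}
\phi_k(A_k)=f(\infty)\id+\frac1{2\pi}\int_{\gamma_I}S^{-1}(s,T)\,ds_I\,f(s)
\end{equation}
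for every $I\in\sph$ and every cycle $\gamma$ in $\Omega_I\setminus K(T)$ that has
index $0$ on $K(T)$ and $-1$ outside $\Omega_I$. In particular, $f(T)$ depends on
none of $k$, $I$ and $\gamma$.
\end{theorem}

The positively oriented boundary in $L_I$ of a neighborhood of
$\sigma_S(T)\cup\{\infty\}$, as used in \cite{CSS}, is such a contour.

\begin{proof}
The substitution $w=(z-k)^{-1}$ preserves the form (\ref{slice}), and $\phi_k$ is a
slice function over a disc about $0$ by Lemma \ref{rep}. So, by Lemma \ref{inv},
$\phi_k$ is admissible exactly when $f$ is a slice function over a neighborhood of
$K(T)$. This condition does not involve $k$.

As in Step 1 of the proof of Theorem \ref{main}, the integral in (\ref{unb}) does
not depend on $\gamma$. We may therefore assume that $-\gamma$ surrounds the compact
set $(\cc\setminus\Omega_I)\cup\{k\}$ in $\cc\setminus K(T)$. The image $\gamma'$ of
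$\gamma$ under $z\mapsto w$ satisfies
$$
\ind_{\gamma'}(0)=-\ind_\gamma(k)=1,\qquad
\ind_{\gamma'}\big((z-k)^{-1}\big)=\ind_\gamma(z)+1 .
$$
Hence $\gamma'$ surrounds $K(A_k)\cup\{0\}$ in the domain of $(\phi_k)_I$. Since
$ds_I=-p^{-2}dp_I$, formula (\ref{mob}) gives
$$
\frac1{2\pi}\int_{\gamma_I}S^{-1}(s,T)\,ds_I\,f(s)
=\frac1{2\pi}\int_{\gamma'_I}\big(S^{-1}(p,A_k)-p^{-1}\id\big)\,dp_I\,\phi_k(p).
$$
By Theorem \ref{main} and the classical Cauchy formula in $L_I$, the right side is
$\phi_k(A_k)-\phi_k(0)\id$. This proves (\ref{unb}). Its left side does not contain
$I$ or $\gamma$, and its right side does not contain $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt} A. Altavilla, \emph{A four-dimensional residue calculus for
quaternionic slice regular functions}, arXiv:2610.41869.

\bibitem{BB} E. H. Benabdi, M. Barraa, \emph{A new approach to the S-functional
calculus}, arXiv:2005.10136.

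\bibitem{CDP} F. Colombo, A. De Martino, S. Pinton, \emph{A unified approach to the
Dirac fine structures on the $S$-spectrum and a connection with Gegenbauer
polynomials}, arXiv:2602.04387.

\bibitem{CGKS} F. Colombo, J. Gantner, D. P. Kimsey, I. Sabadini,
\emph{Universality property of the $S$-functional calculus, noncommuting matrix
variables and Clifford operators}, arXiv:2112.05204.

\bibitem{CS1} F. Colombo, I. Sabadini, \emph{A structure formula for slice monogenic
functions and some of its consequences}, in Hypercomplex Analysis, Trends in
Mathematics, Birkh\"auser, 2009, 101--114.

\bibitem{CS2} F. Colombo, I. Sabadini, \emph{The Cauchy formula with s-monogenic
kernel and a functional calculus for noncommuting operators}, J. Math. Anal. Appl.
373 (2011), 655--679.

\bibitem{CSS} F. Colombo, I. Sabadini, D. C. Struppa, \emph{A new functional
calculus for noncommuting operators}, J. Funct. Anal. 254 (2008), 2255--2274;
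arXiv:0708.3594.

\bibitem{Con} J. B. Conway, \emph{A Course in Functional Analysis}, 2nd ed.,
Springer, 1990.

\bibitem{G1} J. Gantner, \emph{A direct approach to the S-functional calculus for
closed operators}, J. Operator Theory 77 (2017), no.~2; arXiv:1602.03910.

\bibitem{G2} J. Gantner, \emph{Operator theory on one-sided quaternionic linear
spaces: intrinsic $S$-functional calculus and spectral operators},
arXiv:1803.10524.

\bibitem{GP} R. Ghiloni, A. Perotti, \emph{Slice regular functions on real
alternative algebras}, Adv. Math. 226 (2011), 1662--1691.

\bibitem{Jef} B. Jefferies, \emph{Spectral Properties of Noncommuting Operators},
Lecture Notes in Math. 1843, Springer, 2004.

\bibitem{Vas} F.-H. Vasilescu, \emph{Spectrum and analytic functional calculus for
Clifford operators via stem functions}, arXiv:2008.07161.

\end{thebibliography}

\end{document}
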